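\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\UCPDL}{\ensuremath{\mathrm{UCPDL}^{+}}}
\newcommand{\UNTC}{\ensuremath{\mathrm{UNTC}}}
\newcommand{\Exp}{\textsf{ExpTime}}
\newcommand{\TwoExp}{\textsf{2ExpTime}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Type Elimination for PDL with Conjunctive Programs\\ and for Unary Negation Transitive Closure Logic}
\author{Claude}
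\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Figueira and Figueira: satisfiability for \UCPDL, the extension of Propositional Dynamic Logic with converse, the universal program and conjunctive programs, is \TwoExp-complete, and it is \Exp-complete for every fixed conjunctive width. The \TwoExp{} bound for \UNTC, unary negation logic with transitive closure, follows.

The previous proofs pass through a tree-like model property and two-way alternating parity tree automata. We need neither. We write programs as Horn rules and show that models of these rules can be glued along a tree as soon as neighbors agree on conjunctive queries with at most $8w$ atoms, where $w$ is the conjunctive width. Satisfiability is then decided by type elimination, in time $2^{n^{O(w^2)}}$ for formulas of length $n$.
\end{abstract}

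\section{Introduction}

Propositional Dynamic Logic (PDL) describes paths by regular expressions, and conjunctive queries describe finite patterns. The logic \UCPDL{} of Figueira and Figueira \cite{FF26} lets each be used inside the other: a conjunction of programs is again a program, which can be iterated, tested, or placed in a further conjunction. It contains PDL with intersection and converse (ICPDL), and it has the expressive power of \UNTC, unary negation first-order logic with transitive closure.

The main algorithmic result of \cite{FF26} is that satisfiability for \UCPDL{} is \TwoExp-complete, and \Exp-complete when a parameter called conjunctive width is bounded. For plain PDL there is a very simple optimal algorithm, due to Pratt \cite{Pra79}: list the possible types of worlds, and discard those whose existential demands cannot be met. We address the following question.
\begin{center}
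\it Does type elimination still work when conjunction and iteration are nested?
\end{center}
It does. The obstacle is that gluing witnesses together may create an unwanted match of a program. Such a match can be arbitrarily large and can cross between two glued pieces many times. We show that a smallest match can always be moved into a single piece, a few atoms at a time.

\subsection{Related Work}

The proof in \cite[\S7]{FF26}, which improves on \cite{FFP23}, is a sequence of reductions. A pebble game gives a bounded tree-width model property. Models are encoded as trees, and conjunctive programs over trees are translated into ICPDL. The resulting problem is solved by a theorem of G\"oller, Lohrey and Lutz \cite{GLL09}, which in turn rests on the emptiness test for two-way alternating parity tree automata \cite{Var98}.

The most direct earlier proof that we know of is by Figueira, Figueira and Nakamura \cite{FFN26}. Starting from the bounded tree-width model property, they design a local checker that evaluates \UNTC{} formulas on tree decompositions, and compile it into a two-way alternating parity tree automaton. As noted in \cite[\S1.1]{FF26}, this gives the \TwoExp{} bound but does not directly give the \Exp{} bound.

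Several ingredients of our proof are borrowed. The elimination loop is Pratt's. Attaching a fresh witness for each demand goes back to Danecki's cactus models \cite{Dan84}. Recording the fragments of a query that hold at an interface is a familiar method for unary negation logics, used by Jung, Lutz, Martel and Schneider \cite{JLMS18} for regular path expressions and by Danielski and Kiero\'nski \cite{DK19} for transitive relations. Our test for types is the canonical structure argument of Chandra and Merlin \cite{CM77}. The closest relative of our gluing theorem is Nakamura's decomposition theorem for derivatives along path decompositions \cite{Nak25}. Finally, splitting a graph recursively into connected sets with connected complements is the idea behind the bond carvings of Seymour and Thomas \cite{ST94}.

\subsection{Contributions}

The complexity bounds are those of \cite{FF26}. Our contribution is the proof.

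\paragraph{Amalgamation}
Theorem~\ref{thm:amalg} says that gluing models of the Horn rules along a tree creates no new program match from any world, provided that neighbors agree on small conjunctive queries. The proof consists of a counting lemma and an induction on connected sets. It does the work that in the earlier proofs is done by splittings of programs, product constructions and local checkers. We never need a syntax for partially evaluated programs.

\paragraph{Satisfiability}
A single elimination procedure gives both upper bounds (Theorem~\ref{thm:main}), for relations of any arity. The bound for \UNTC{} is a corollary. The upper bounds use no outside result other than the conversion of regular expressions into word automata. As in \cite{FF26}, the lower bounds are inherited from known fragments.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the logic. Section~\ref{sec:rules} turns programs into rules, and Section~\ref{sec:amalg} proves the amalgamation theorem. Section~\ref{sec:sat} contains the algorithm and the main result. Section~\ref{sec:untc} treats \UNTC, and Section~\ref{sec:concl} concludes.

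\section{Preliminaries}\label{sec:prelim}

Structures are relational and nonempty, and may be infinite. Unary relation names $p$ are \emph{atomic propositions}, and binary ones $a$ are \emph{atomic programs}. A \emph{conjunctive query} is a conjunction of relational atoms and equalities, some of whose variables are existentially quantified. Trees are undirected and may be infinite.

The formulas and programs of \UCPDL{} are given by
\begin{align*}
\phi &::= p \mid \lnot\phi \mid \phi\land\phi \mid \dia{\pi},\\
\pi &::= \epsilon \mid a \mid \bar a \mid \U \mid \phi? \mid \pi\cup\pi \mid \pi\circ\pi \mid \pi^* \mid C[x,y].
\end{align*}
In a \emph{conjunctive program} $C[x,y]$, the set $C$ is finite and consists of \emph{p-atoms} $\pi(u,v)$ and \emph{r-atoms} $R(u_1,\dots,u_k)$ with $k>2$. The variables $x$ and $y$, possibly equal, occur in $C$. The graph joining variables that share an atom of $C$ must be connected.

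In a structure $N$, a formula denotes a set $\sem{\phi}_N$ of worlds and a program denotes a binary relation $\sem{\pi}_N$. The programs $\epsilon$, $\bar a$ and $\U$ denote the identity, the converse of $a$, and the full relation. The test $\phi?$ is the identity on $\sem{\phi}_N$, the star is reflexive transitive closure, and $\dia{\pi}$ denotes the domain of $\sem{\pi}_N$. The program $C[x,y]$ denotes the pairs $(h(x),h(y))$ for the assignments $h$ that satisfy all atoms of $C$. The other operators have their usual meaning. A formula $\phi$ is \emph{satisfiable} if $\sem{\phi}_N\neq\emptyset$ for some $N$.

The \emph{conjunctive width} $\cw(\pi)$ is $1$ for $\epsilon,a,\bar a,\U$ and $\phi?$. It is unchanged by the star, and it is the maximum of the two widths for $\cup$ and $\circ$. For $C[x,y]$ it is the sum of the \emph{weights} of the atoms of $C$, where $\pi(u,v)$ weighs $\cw(\pi)$ and an r-atom weighs its arity. We write $\CW(\phi)$ for the largest width of a program occurring in $\phi$, or $1$ if there is none. It is at most the length of $\phi$.

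\section{From Programs to Rules}\label{sec:rules}

\begin{lemma}\label{lem:nf}
Every formula $\phi$ can be rewritten in polynomial time into an equivalent formula $\phi'$ of linear length, with $\CW(\phi')\le\CW(\phi)+1$, in which every conjunctive program $C[x,y]$ has $x\ne y$, and has either at least two atoms or a single r-atom.
\end{lemma}
\begin{proof}
Work bottom-up. Replace $C[x,x]$ by the test $\dia{(C\cup\{\epsilon(x,y)\})[x,y]}?$, with $y$ fresh. For $x\neq y$, replace $\{\pi(x,y)\}[x,y]$ by $\pi$, and $\{\pi(x,y)\}[y,x]$ by the converse of $\pi$. The converse is obtained by reversing compositions, exchanging $a$ with $\bar a$, and exchanging the two distinguished variables of conjunctive programs, without entering tests or p-atoms. No replacement is wider than the program it replaces, and the program inside the new test is wider than $C[x,x]$ by one.
\end{proof}

Until Section~\ref{sec:main} we fix a formula $\phi$ of this form, of length $n\ge2$, and put $w=\CW(\phi)$.

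\paragraph{Automata}
Let $\pi$ be a program occurring in $\phi$ as the argument of a diamond or of a p-atom. Read it as a regular expression whose \emph{letters} are $\epsilon,a,\bar a,\U$, tests and conjunctive programs. Thompson's construction \cite{Tho68} gives an equivalent nondeterministic word automaton $A_\pi$ of linear size, with one initial state and one, different, final state. We treat its silent transitions as ordinary transitions with letter $\epsilon$. Every letter of $A_\pi$ has width at most $\cw(\pi)$, and different automata have disjoint states.

We also arrange that \emph{every $\U$-transition ends in a state with a $\U$-loop}. To do so, redirect the transition to a fresh state that has such a loop and an $\epsilon$-transition to the old target. This is harmless because $\U\circ\U$ is equivalent to $\U$.

\paragraph{Rules}
The \emph{extended signature} consists of the relation names of $\phi$ of arity at least two, a binary symbol $\U$, a unary symbol $P_\psi$ for each subformula $\psi$ of $\phi$, and a binary symbol $S_{ij}$ for each pair of states $i,j$ of the same automaton. We write $S_\pi$ for $S_{ij}$ when $i$ and $j$ are the initial and final states of $A_\pi$. Each letter $\lambda$ has a \emph{body} $\beta_\lambda(x,y)$:
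\[
\begin{array}{c|ccccc}
\lambda & \epsilon & a & \bar a & \U & \psi?\\ \hline
\beta_\lambda(x,y) & x=y & a(x,y) & a(y,x) & \U(x,y) & P_\psi(x)\land x=y
\end{array}
\]
The body of $C[x,y]$ is the conjunction of the r-atoms of $C$ and of the atoms $S_\rho(u,v)$ for its p-atoms $\rho(u,v)$. It may have variables besides $x$ and $y$. The \emph{rules} are the universally quantified implications
\begin{align}
\beta_\lambda(x,y)&\;\to\; S_{ij}(x,y) &&\text{for each transition } i\xrightarrow{\lambda}j,\tag{step}\\
S_{ij}(x,z)\land S_{jk}(z,y)&\;\to\; S_{ik}(x,y) &&\text{for states $i,j,k$ of one automaton.}\tag{join}
\end{align}
The two sides of a rule are its \emph{body} and its \emph{head}. A fact is \emph{derivable} from a structure if it follows from the facts of that structure by finitely many rule applications. A structure over the extended signature is \emph{closed} if it satisfies the rules and $\U$ is the full relation. Nothing is required of the symbols $P_\psi$.

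Each structure $N$ over the original signature has an \emph{intended expansion} $N^\sharp$. In it, $\U$ is full, $P_\psi$ is $\sem{\psi}_N$, and $S_{ij}$ is the union of the relations $\sem{\lambda_1\circ\dots\circ\lambda_\ell}_N$ over all paths from $i$ to $j$ with labels $\lambda_1,\dots,\lambda_\ell$, $\ell\ge1$. Thus $S_\pi$ is $\sem{\pi}_N$, and $\beta_\lambda$ defines $\sem{\lambda}_N$ once its other variables are existentially quantified. It follows that $N^\sharp$ is closed. It also follows, by induction on the nesting of conjunctive programs, that every $S$-fact of $N^\sharp$ is derivable from its facts that do not use $S$-symbols.

\section{Amalgamation}\label{sec:amalg}

Call a conjunctive query over the extended signature \emph{small} if it has at most $8w$ atoms. This section proves the following theorem.

\begin{theorem}\label{thm:amalg}
Let $T$ be a tree and let $(M_t)_{t\in T}$ be closed structures such that:
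\begin{enumerate}
\item[(i)] for every element $c$, the nodes $t$ with $c\in M_t$ form a connected set;
\item[(ii)] if $s$ and $t$ are adjacent, every tuple of elements common to $M_s$ and $M_t$ satisfies the same small queries in both.
\end{enumerate}
Let $K$ be the union of the $M_t$. If $c\in M_t$ and $S_{ij}(c,d)$ is derivable from $K$ for some $d$, then $M_t\models\exists y\,S_{ij}(c,y)$.
\end{theorem}

We first unfold derivations into graphs. We then show that a part of such a graph is small if it cannot be contracted and both it and its complement are connected. Finally we move these parts along $T$.

\subsection{Chains and Blocks}

A \emph{chain} with \emph{head} $S_{ij}(u,v)$ is defined inductively. It consists of states $i=i_0,\dots,i_\ell=j$, variables $u=u_0,\dots,u_\ell=v$ called \emph{joints}, and $\ell\geq1$ \emph{links}. The $r$-th link is either
\begin{itemize}
\item the single atom $S_{i_{r-1}i_r}(u_{r-1},u_r)$, or
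\item the body $\beta_\lambda(u_{r-1},u_r)$ of a transition $i_{r-1}\xrightarrow{\lambda}i_r$, with each of its $S$-atoms replaced by a \emph{nested} chain having that atom as head.
\end{itemize}
The inner joints and the additional variables of bodies are fresh. The \emph{ends} $u$ and $v$ may be the same variable. A \emph{match} of a chain in a structure is an assignment satisfying all its atoms. Two properties follow by induction.
\begin{enumerate}
\item[(C1)] A match of a chain in a closed structure satisfies the head of the chain.
\item[(C2)] If $S_{ij}(c,d)$ is derivable from $K$, then some chain with head $S_{ij}(x,y)$, where $x\ne y$, has a match in $K$ sending $x,y$ to $c,d$.
\end{enumerate}
For (C2), a fact of $K$ gives a one-atom chain, (step) gives a one-link chain, and (join) concatenates two chains.

Let $H$ be a chain with head $S_{ij}(x,y)$, where $x\ne y$, and call $x$ its \emph{root}. We view $H$ as a bipartite graph whose \emph{vertices} are its variables and its occurrences of atoms, each atom being adjacent to its variables. This graph is connected, because each body is connected and contains both its ends.

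A \emph{block} of $H$ is a nonempty sequence of consecutive links, either of $H$ or of a chain nested in $H$ at any depth. A block is itself a chain, and replacing it by its head turns $H$ into another chain with head $S_{ij}(x,y)$. The \emph{width} of a block is $\cw(\pi)$, where $A_\pi$ is the automaton its head refers to. Its \emph{interior} consists of its atoms and of its variables other than its ends. By freshness, every path from the interior to a vertex outside the interior passes through an end. The root is in no interior.

\subsection{Irreducible Lobes are Small}

A \emph{lobe} of $H$ is a nonempty set $X$ of vertices, not containing the root, such that both $X$ and its complement induce connected subgraphs. It is \emph{irreducible} if there is no block with two or more atoms all of which lie in $X$.

\begin{lemma}\label{lem:small}
An irreducible lobe has at most $8w$ atoms.
\end{lemma}
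\begin{proof}
Let $X$ be an irreducible lobe. For a block or link $G$, let $\#G$ be the number of its atoms that lie in $X$. We start with two observations on a block $G$.
\begin{enumerate}
\item[(a)] \emph{If both ends of $G$ are in $X$, then $\#G\le1$.} The complement of $X$ is connected, contains the root and avoids the ends, so it avoids the interior. Hence all atoms of $G$ are in $X$, and there is only one of them.
\item[(b)] \emph{If neither end of $G$ is in $X$, then $X$ is contained in the interior of $G$ or disjoint from it.} This holds because $X$ is connected.
\end{enumerate}
In the remaining case, where exactly one end is in $X$, we call $G$ \emph{crossing}.

\begin{claim}\label{cl:cross}
A crossing block $G$ of width $k$ has $\#G\le4k-1$.
\end{claim}
We use induction on the depth of nesting inside $G$. Let $u_0,\dots,u_\ell$ be the joints of $G$, and assume by symmetry that $u_0\in X$ and $u_\ell\notin X$. No block within $G$ has $u_0$ in its interior. So by (b), a block within $G$ with no end in $X$ has no atom in $X$.

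Let $u_r$ be the last joint in $X$. The links before $u_r$ contribute at most one atom, by (a). The links after $u_{r+1}$ contribute none. Thus $\#G\le1+\#L$, where $L$ is the link from $u_r$ to $u_{r+1}$. If $L$ has at most two atoms, then $\#G\le3\le4k-1$. Otherwise, by Lemma~\ref{lem:nf}, $L$ comes from a conjunctive program with $e\ge2$ atoms, of weights $k_1+\dots+k_e\le k$. An r-atom or a nested chain that is not crossing contributes at most one atom. A crossing nested chain is covered by the induction hypothesis. Hence
\[
\#G\;\le\;1+(4k_1-1)+\dots+(4k_e-1)\;\le\;4k-1,
\]
which proves the claim.

\smallskip
If $H$ is crossing, we are done. Otherwise $X$ lies in the interior of $H$, since the root is not in $X$. Choose a minimal block $G$ whose interior contains $X$. By (b) and minimality, a smaller block within $G$ with no end in $X$ has no interior vertex in $X$.

If $G$ has several links, some joint of $G$ is therefore in $X$. This joint splits $G$ into two crossing blocks, so $\#G\le8w$. If $G$ is a single link, then either it has at most two atoms, or it comes from a conjunctive program. In the latter case an atom of weight $k$ contributes at most $4k-1$ as above, so $\#G\le4w$.
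\end{proof}

\subsection{Proof of the Amalgamation Theorem}

Among the chains with head $S_{ij}(x,y)$ that have a match in $K$ sending $x$ to $c$, choose a chain $H$ with the fewest atoms. There is one by (C2). Let $h$ be such a match.

Map the vertices of $H$ to nodes of $T$ by a function $f$, in such a way that $f(x)=t$, each variable $v$ has $h(v)\in M_{f(v)}$, and each atom $\alpha$ holds in $M_{f(\alpha)}$ under $h$. The \emph{route} of an edge $\{\alpha,v\}$ of $H$ is the path in $T$ from $f(\alpha)$ to $f(v)$. By (i), $h(v)$ belongs to $M_s$ for every $s$ on this route. An \emph{anchor} of a lobe $X$ is a node of $T$ that lies on the route of every edge leaving $X$. The anchors of $X$ form a connected set, being an intersection of paths in a tree.

For any set $X$ of vertices, call a variable \emph{inner} if it lies in $X$ together with all its neighbors. Say that $X$ is \emph{settled at $s$} if $h$ can be changed on the inner variables of $X$ so that all atoms of $X$ hold in $M_s$. Every singleton $\{z\}$ is settled at $f(z)$. Moreover,
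\begin{equation}\tag{$*$}
\text{a disjoint union of sets settled at $s$ is settled at $s$,}
\end{equation}
because the inner variables of one set occur in no atom of another.

\begin{claim}\label{cl:move}
A lobe that is settled at one of its anchors is settled at all of them.
\end{claim}
\begin{proof}
Let $X$ be settled at an anchor $s$, and let $g$ be the changed assignment. It is still a match of $H$ in $K$, and $g(x)=c$. Suppose that $X$ contained all atoms of a block with two or more atoms. By (C1), the head of this block would hold in $M_s$ under $g$. Replacing the block by its head would contradict the choice of $H$. So $X$ is irreducible.

By Lemma~\ref{lem:small}, the conjunction of the atoms of $X$, with the inner variables existentially quantified, is a small query. Each of its free variables $v$ is on an edge leaving $X$, so $h(v)\in M_{s'}$ for every anchor $s'$. The query holds in $M_s$ under $h$. By (ii), its truth passes from each anchor to the adjacent ones, and hence to all of them.
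\end{proof}

\begin{claim}\label{cl:settle}
Every lobe is settled at each of its anchors.
\end{claim}
\begin{proof}
We use induction on the size of the lobe $X$, which we may assume has an anchor. Pick $z\in X$ with a neighbor outside $X$, and let $s$ be the anchor of $X$ closest to $f(z)$. By Claim~\ref{cl:move}, it suffices to settle $X$ at $s$.

\smallskip\noindent\emph{Case $s=f(z)$.}
Each component of $X\setminus\{z\}$ is a lobe, since $z$ is adjacent to all the other components and to the complement of $X$. An edge leaving such a component either leaves $X$ or ends in $z$, so $s$ is an anchor of the component. The induction hypothesis and $(*)$ settle $X$ at $s$.

\smallskip\noindent\emph{Case $s\ne f(z)$.}
Let $s'$ be the neighbor of $s$ in the direction of $f(z)$. Let $Z$ be the set of vertices that $f$ sends to the $s'$-side of the tree edge $\{s,s'\}$, so that $z\in Z$. Since $s'$ is not an anchor, some edge leaving $X$ has a route that contains $s$ but not $s'$. The endpoint $z'\in X$ of that edge is not in $Z$. Define
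\begin{itemize}
\item $Y$ as the component of $z$ in $X\cap Z$;
\item $X_1$ as the component of $z'$ in $X\setminus Y$, and $X_2$ as $X\setminus X_1$.
\end{itemize}
The set $X_2$ is connected, because it consists of $Y$ and of components of $X\setminus Y$, each adjacent to $Y$. Both $X_1$ and $X_2$ are adjacent to the complement of $X$, through $z'$ and $z$ respectively. So both are lobes, smaller than $X$.

An edge between $X_1$ and $X_2$ has one endpoint in $Y\subseteq Z$. Its other endpoint is outside $Z$, as $Y$ is a component of $X\cap Z$. Its route therefore contains $s$. Every other edge leaving $X_1$ or $X_2$ leaves $X$. Hence $s$ is an anchor of both lobes, and the induction hypothesis and $(*)$ settle $X$ at $s$.
\end{proof}

To finish, note that each component of $H\setminus\{x\}$ is a lobe with anchor $f(x)=t$. By Claim~\ref{cl:settle} and $(*)$, the chain $H$ has a match in $M_t$ sending $x$ to $c$. By (C1), $M_t\models\exists y\,S_{ij}(c,y)$. This proves Theorem~\ref{thm:amalg}.\qed

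\section{Satisfiability}\label{sec:sat}

We now define types, characterize satisfiability by a condition on sets of types, and check this condition by elimination.

\subsection{Types and Tiles}

A \emph{$k$-type} is the set of small queries, with free variables among $x_1,\dots,x_k$, that hold of some $k$-tuple in some closed structure. Queries are taken up to renaming of bound variables. By substitution of variables, the type $\theta$ of a tuple determines the type of every tuple formed from its entries. We write $\theta|_u$ and $\theta|_{uv}$ for these restrictions.

\begin{lemma}\label{lem:types}
All $k$-types with $k\le3w$ can be listed in time $2^{n^{O(w^2)}}$.
\end{lemma}
\begin{proof}
The extended signature has $n^{O(1)}$ symbols, of arity at most $2w$. A small query thus has $O(w^2)$ variables, and there are $n^{O(w^2)}$ small queries. Given a set $\theta$ of them, rename their bound variables apart, and regard all their atoms as the facts of a structure whose elements are $x_1,\dots,x_k$ and the bound variables. Identify elements as the equalities prescribe, make $\U$ full, and add all derivable facts. This gives a finite closed structure $M_\theta$, in which $\bar x=(x_1,\dots,x_k)$ satisfies every query of $\theta$.

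Suppose that $\theta$ is the type of a tuple $\bar c$ in a closed structure $M$. The witnesses for the queries of $\theta$ define a homomorphism from $M_\theta$ to $M$ sending $\bar x$ to $\bar c$; it preserves the added facts because $M$ is closed. So $\bar x$ satisfies no small query outside $\theta$. Thus $\theta$ is a type if and only if it is the type of $\bar x$ in $M_\theta$.

The structure $M_\theta$ has $n^{O(w^2)}$ elements. Building it and evaluating all small queries by brute force takes time $n^{O(w^4)}\le2^{n^{O(1)}}$. We do this for each of the $2^{n^{O(w^2)}}$ sets $\theta$.
\end{proof}

A \emph{tile} is a rule together with a type $\theta$, indexed by the variables of the rule, that contains the body of the rule. Bodies are small queries, and they have at most $3w$ variables.

Let $\Theta$ be a set of $1$-types. We define the \emph{$\Theta$-good} tiles by induction on a natural number, their \emph{rank}. A tile with type $\theta$ is $\Theta$-good with rank $r$ if
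\begin{itemize}
\item $\theta|_u\in\Theta$ for each of its variables $u$, and
\item for each atom $S_{ij}(u,v)$ of its body, there is a $\Theta$-good tile of rank less than $r$, with head $S_{ij}(x,y)$ and type $\theta'$, such that $\theta'|_{xy}=\theta|_{uv}$.
\end{itemize}
A $1$-type $\tau$ is \emph{coherent} if, for all subformulas of $\phi$ of the forms shown,
\begin{align*}
P_{\lnot\psi}(x)\in\tau &\iff P_\psi(x)\notin\tau,\\
P_{\psi\land\chi}(x)\in\tau &\iff P_\psi(x)\in\tau\text{ and }P_\chi(x)\in\tau,\\
P_{\dia\pi}(x)\in\tau &\iff \exists y\,S_\pi(x,y)\in\tau.
\end{align*}
It is \emph{supported by $\Theta$} if, for every $P_{\dia\pi}(x)\in\tau$, some $\Theta$-good tile has head $S_\pi(x,y)$ and a type $\theta$ with $\theta|_x=\tau$. The set $\Theta$ is \emph{self-supporting} if all its members are coherent and supported by $\Theta$.

\subsection{A Characterization of Satisfiability}

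\begin{proposition}\label{prop:char}
The formula $\phi$ is satisfiable if and only if some self-supporting set has a member containing $P_\phi(x)$.
\end{proposition}
\begin{proof}
\emph{From a model to a set.}
Let $\sem{\phi}_N\ne\emptyset$, and let $\Theta$ be the set of $1$-types realized in $N^\sharp$. They are coherent, and one of them contains $P_\phi(x)$. Each fact $S_{ij}(c,d)$ of $N^\sharp$ has a finite derivation from facts without $S$-symbols. The last rule of this derivation, with the type of the tuple it is applied to, is a tile. By induction on the height of the derivation, this tile is $\Theta$-good. Applying this to the facts $S_\pi(c,d)$ shows that $\Theta$ is self-supporting.

\medskip\noindent\emph{From a set to a model.}
Let $\Theta$ be self-supporting. We grow a tree $T$ of closed structures $M_t$, each with some \emph{active} elements whose $1$-types are in $\Theta$. The root carries a closed structure with one active element $c_0$, whose type is in $\Theta$ and contains $P_\phi(x)$. Every other node carries a $\Theta$-good tile, with a rank, and a copy of a closed structure with a tuple realizing the type of the tile. The entries of this tuple are the active elements, and we name them by the variables of the rule. A node $t$ has two kinds of children.
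\begin{enumerate}
\item For each active element $c$ of $M_t$ and each fact $P_{\dia\pi}(c)$ of $M_t$, it has a child whose tile has head $S_\pi(x,y)$ and gives $x$ the type of $c$. The element $x$ of the child is identified with $c$.
\item For each atom $S_{ij}(u,v)$ in the body of the tile of $t$, it has a child whose tile has smaller rank, has head $S_{ij}(x,y)$, and gives $(x,y)$ the type of $(u,v)$. The elements $x,y$ of the child are identified with $u,v$. This is possible because types record equalities.
\end{enumerate}
All other elements of a child are fresh. Conditions (i) and (ii) of Theorem~\ref{thm:amalg} hold by construction. In particular, an element has the same $1$-type in every $M_t$ containing it.

Let $K$ be the union of the $M_t$. Let $N$ be the structure whose worlds are the active elements, in which the relations of arity at least two are the restrictions of those of $K$, and each atomic proposition $p$ is the restriction of $P_p$. We prove, by induction on the subformula $\psi$, that for all worlds $c$ of $N$,
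\[
c\in\sem{\psi}_N\iff K\models P_\psi(c).
\]
For $\psi=\phi$ and $c=c_0$ this gives the proposition. The atomic case holds by definition, and the Boolean cases hold by coherence.

Let $\psi=\dia\pi$. Call a rule \emph{relevant} if it belongs to the automaton of $\pi$ or of a program occurring in $\pi$. The bodies of relevant rules mention only $S$-symbols of these automata, and only symbols $P_\chi$ covered by the induction hypothesis. So $K$ and $N^\sharp$ agree, on the worlds of $N$, about every atom of such a body other than the $S$-atoms and the $\U$-atoms.

\smallskip
$(\Leftarrow)$ At every node whose tile has a relevant rule, the head of the rule holds in $N^\sharp$ of the corresponding active elements. This follows by induction on the rank. The $S$-atoms of the body are the heads of children of the second kind. The other atoms hold in $K$, hence in $N^\sharp$, where $\U$ is full. Since $N^\sharp$ is closed, the head holds too. Now if $K\models P_{\dia\pi}(c)$, a child of the first kind provides a fact $S_\pi(c,d)$ of $N^\sharp$. Thus $c\in\sem{\dia\pi}_N$.

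\smallskip
$(\Rightarrow)$ If $c\in\sem{\dia\pi}_N$, some fact $S_\pi(c,d)$ is derived in $N^\sharp$ by relevant rules from facts without $S$-symbols. All these facts hold in $K$, except possibly the $\U$-facts. A $\U$-fact is used only to conclude some $S_{ij}(b,b')$ for a $\U$-transition from $i$ to $j$. This conclusion is derivable from $K$ for any $b$ and $b'$. Indeed, $\U$ is full in each $M_t$ and adjacent structures intersect, so $K$ has a nonempty $\U$-path from $b$ to $b'$, and the state $j$ has a $\U$-loop.

Hence $S_\pi(c,d)$ is derivable from $K$. For any $t$ with $c\in M_t$, Theorem~\ref{thm:amalg} gives $M_t\models\exists y\,S_\pi(c,y)$. The type of $c$ is coherent, so $K\models P_{\dia\pi}(c)$.
\end{proof}

\subsection{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Satisfiability of a \UCPDL{} formula $\phi$ of length $n$ with $\CW(\phi)=w$ can be decided in time $2^{n^{O(w^2)}}$. Moreover:
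\begin{enumerate}
\item satisfiability for \UCPDL{} is \TwoExp-complete;
\item for every $k\ge1$, satisfiability for the formulas with $\CW(\phi)\le k$ is \Exp-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:nf}, and list all $1$-types and all tiles using Lemma~\ref{lem:types}. Start with the set $\Theta$ of all coherent $1$-types. As long as some member of $\Theta$ is not supported by $\Theta$, delete it. Accept if a remaining type contains $P_\phi(x)$.

The final set is self-supporting. Since support is monotone in $\Theta$, no member of a self-supporting set is ever deleted. The algorithm is therefore correct by Proposition~\ref{prop:char}. In each round, the $\Theta$-good tiles are computed rank by rank until no new tile appears. The total time is polynomial in the time needed to list the types and tiles, hence $2^{n^{O(w^2)}}$. This is doubly exponential since $w\le n$, and singly exponential for bounded $w$.

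For the lower bounds, satisfiability for PDL with program intersection is \TwoExp-hard \cite{LL05}, and $\pi\cap\rho$ can be written as $\{\pi(x,y),\rho(x,y)\}[x,y]$. Satisfiability for PDL is \Exp-hard \cite{FL79}, and PDL formulas have conjunctive width $1$.
\end{proof}

\section{Unary Negation with Transitive Closure}\label{sec:untc}

The formulas of \UNTC{} are built from relational atoms and equalities by $\land$, $\lor$, $\exists$, negation of formulas with at most one free variable, and $[\mathsf{TC}_{u,v}\chi](z,z')$. In the last construct the free variables of $\chi$ are among $u,v$, and the formula says that $(z,z')$ is in the reflexive transitive closure of the relation defined by $\chi$. The next lemma is the translation of \cite[\S8]{FF26}. We prove it for completeness.

\begin{lemma}\label{lem:untc}
Let $\psi$ be a \UNTC{} formula of length $n$ whose free variables are among two distinct variables $x,y$. In time $2^{O(n)}$ one can compute a program $\pi_\psi$ that defines the same binary relation and has $\CW(\dia{\pi_\psi})=O(n)$.
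\end{lemma}
\begin{proof}
We use induction on $\psi$, with bound variables renamed apart. Call \emph{basic} the maximal subformulas of $\psi$ that are atoms, negations or $\mathsf{TC}$-formulas. Let $e$ be the length of $\psi$ without the arguments $\chi$ of its basic negations and $\mathsf{TC}$-formulas. Distributing $\land$ and $\exists$ over $\lor$ turns $\psi$ into a disjunction of at most $2^e$ formulas $\exists\bar z\,(\gamma_1\land\dots\land\gamma_\ell)$, each of which uses every basic occurrence at most once.

For each disjunct, form a set $C$ of atoms as follows. Keep the relational atoms of arity at least two, and replace the other conjuncts according to
\[
\begin{array}{ll}
p(u)\;\mapsto\; p?(u,u), & \lnot\chi(u)\;\mapsto\;(\lnot\dia{\pi_\chi})?(u,u),\\[2pt]
u=v\;\mapsto\;\epsilon(u,v),\qquad & [\mathsf{TC}_{u,v}\chi](z,z')\;\mapsto\;\pi_\chi^*(z,z').
\end{array}
\]
For a negation, $\pi_\chi$ is built for $u$ and a dummy second variable, with $u=x$ if $\chi$ is a sentence. To make $C$ connected, add $\U(x,z)$ for $z=y$ and for each $z$ in $\bar z$. Then $C[x,y]$ is equivalent to the disjunct, and $\pi_\psi$ is the union of these programs.

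The width $W$ and the length $L$ of the translation satisfy
\[
W(\psi)\le O(e)+\sum_\chi W(\chi),\qquad L(\psi)\le2^e\Bigl(O(e)+\sum_\chi L(\chi)\Bigr).
\]
Since $n=e+\sum_\chi|\chi|$, this gives $W(\psi)=O(n)$ and $L(\psi)=2^{O(n)}$.
\end{proof}

\begin{corollary}
Satisfiability for \UNTC{} is \TwoExp-complete.
\end{corollary}
\begin{proof}
After existentially quantifying its free variables, a formula $\psi$ of length $n$ is satisfiable if and only if $\dia{\pi_\psi}$ is. By Lemma~\ref{lem:untc} and Theorem~\ref{thm:main}, this is decided in time $2^{2^{O(n^3)}}$. Satisfiability is \TwoExp-hard already without $\mathsf{TC}$ \cite[Proposition~4.2]{tCS13}.
\end{proof}

\section{Conclusions}\label{sec:concl}

Type elimination decides \UCPDL{} within the optimal complexity classes, once types record conjunctive queries with a number of atoms linear in the conjunctive width. The width enters the argument through Lemma~\ref{lem:small}, which bounds how much of an unfolded program has to be moved at one time.

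\paragraph{Tree-like Models}
In the proof of Proposition~\ref{prop:char}, the sets of active elements are the bags of a tree decomposition of $N$. The existence of models of bounded tree-width, from which the earlier proofs start, is here a by-product.

\paragraph{Finite Satisfiability}
Our models are in general infinite, and the argument does not address the finite satisfiability question of \cite{FF26}. Bednarczyk and Swoboda \cite{BS26} have recently settled a fragment of that question for PDL with loops.

\end{document}
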